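\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\title{The optimal Lipschitz stability constant for a Schr\"odinger type equation with local boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the determination of a complex Schr\"odinger potential, piecewise constant on $N$ known subdomains, from the Dirichlet-to-Neumann map on an arbitrary open portion of the boundary. This problem is Lipschitz stable, but the known bounds for the constant are iterated exponentials. We prove that for quasi-uniform Lipschitz partitions in dimension $n\ge2$ the logarithm of the best constant has exact order $N^{1/n}$, provided the inaccessible boundary is $C^1$, or the domain and subdomains are boxes. For general Lipschitz domains we obtain a single exponential of a power of $N$. The upper bounds hold for any two bounded potentials whose difference is piecewise polynomial.
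\end{abstract}

\section{Introduction}

This paper concerns the size of the Lipschitz stability constant in the inverse boundary value problem for the Schr\"odinger equation. The potential may be complex, so the Helmholtz equation with attenuation is included.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, $\Sigma$ an open portion of $\partial\Omega$, and $q\in L^\infty(\Omega)$. Given a datum $\varphi$ supported in $\Sigma$, the direct problem is
\begin{equation}\label{direct}
(-\Delta+q)u=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega .
\end{equation}
The inverse problem is to recover $q$ from the local Dirichlet-to-Neumann map $\Lambda_q^{(\Sigma)}:\varphi\mapsto\partial_\nu u|_\Sigma$.

For general potentials, stability is at best logarithmic \cite{Man}. Adapting the method of Alessandrini and Vessella \cite{AV}, Beretta, de Hoop and Qiu \cite{BHQ} proved Lipschitz stability for potentials that are constant on each of $N$ known subdomains. Piecewise linear potentials were treated in \cite{AHGS,RS}. These proofs cross one subdomain at a time and lose an exponential at each crossing. The resulting constant is a tower of exponentials whose height may be as large as $N$; see \cite[Theorem 1]{RS}. Better bounds are known for data on the whole boundary when $n\ge3$ \cite{BHFS,AS}. In particular, Beretta, de Hoop, Faucher and Scherzer \cite{BHFS} obtained $\exp(CN^{4/7})$ for $n=3$. In the other direction, \cite{BHQ} gives the lower bound $\exp(cN^{1/(2n-1)})$, following Rondi \cite{Ron}. The recent preprint \cite{OAI} on the Calder\'on problem with one boundary patch concerns uniqueness for smooth coefficients, and is not used here.

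We determine the growth of the constant. If the subdomains are regular at scale $h$, we prove the upper bound $\exp(C/h)$ for an arbitrary portion $\Sigma$, provided $\partial\Omega$ is $C^1$ near $\partial\Omega\setminus\Sigma$, or $\Omega$ is a box divided into boxes. The potentials need not be known near the boundary. For quasi-uniform partitions this bound is
\[
\exp\big(CN^{1/n}\big),
\]
and we prove a matching lower bound. Even for full data in dimension three, this replaces the exponents $1/5$ and $4/7$ by $1/3$. For an arbitrary Lipschitz domain we obtain $\exp(Ch^{-a})$ with $a=a(\Omega,\Sigma)$. We do not know whether $a=1$ is always possible.

The proof does not cross the subdomains one by one. We construct a single Carleman weight $\Phi$ and study $(q_1-q_2)e^{2\Phi}$ where its local mean is largest. The weight increases away from the inaccessible boundary, which keeps this maximum in the interior. It also has extra convexity near that boundary, so that solutions can be localized inside the last layer of subdomains. Products of such solutions control the low frequencies of the weighted difference, and for a piecewise polynomial these control the whole function.

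Several ideas come from earlier work. Exponential solutions go back to Calder\'on and to Sylvester and Uhlmann \cite{SU}. Kenig, Sj\"ostrand and Uhlmann \cite{KSU} used Carleman estimates to make them vanish on part of the boundary. The Kelvin transform, and the pairing of two exponentials that grow in the \emph{same} direction, were used for the linearized local problem in \cite{DKSU}. Global weights without critical points come from Fursikov and Imanuvilov \cite{FI}. Averaging over the phase was used by Haberman and Tataru \cite{HT}.

The paper is organized as follows. Section~\ref{s2} contains the assumptions and the main result. In Section~\ref{s3} we construct the weight and the special solutions, and prove an inequality for piecewise polynomials. Section~\ref{s4} proves the main result, and Section~\ref{s5} the lower bound.

\section{Main result}\label{s2}

\subsection{Notation and definitions}

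We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The exterior unit normal is $\nu$. The norm of a function is its $L^2$ norm unless indicated otherwise.

\begin{definition}
A finite family $\D=\{D_1,\dots,D_N\}$ of disjoint nonempty open sets is \emph{$(h,\kappa)$-regular} if, for all $j$, $x\in D_j$ and $0<r\le h$, the set $D_j\cap B_r(x)$ contains a ball of radius $\kappa r$. We denote by $\mathcal P_m(\D)$ the space of functions $\sum_jP_j\chi_{D_j}$, where the $P_j$ are complex polynomials of degree at most $m$.
\end{definition}

If all $\partial D_j$ are of Lipschitz class with constants $r_0$ and $L$, then $\D$ is $(r_0,\kappa)$-regular with $\kappa=\kappa(L)$.

\begin{definition}
Let $H^{1/2}_{co}(\Sigma)$ consist of the elements of $H^{1/2}(\partial\Omega)$ supported in $\Sigma$. If $0$ is not a Dirichlet eigenvalue of $-\Delta+q$ in $\Omega$, the map $\Lambda_q^{(\Sigma)}$ from $H^{1/2}_{co}(\Sigma)$ to its dual is given by
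\[
\langle\Lambda_q^{(\Sigma)}\varphi,\varphi'\rangle=\int_\Omega(\nabla u\cdot\nabla v+quv)\dd x ,
\]
where $u$ solves \eqref{direct} and $v\in H^1(\Omega)$ has trace $\varphi'$. The operator norm is denoted by $\|\cdot\|_*$.
\end{definition}

\subsection{Main assumptions}

\begin{assumption}\label{A1}
$\Omega\subset\R^n$, $n\ge2$, is a bounded connected Lipschitz domain, and $\Sigma\subset\partial\Omega$ is nonempty and relatively open. We put $\Gamma=\partial\Omega\setminus\Sigma$.
\end{assumption}

\begin{assumption}\label{A2}
$\D$ is an $(h,\kappa)$-regular family of subsets of $\Omega$, with $0<h\le1$.
\end{assumption}

\begin{assumption}\label{A3}
The complex potentials $q_1,q_2$ satisfy $\|q_j\|_{L^\infty(\Omega)}\le B$ and $q_1-q_2\in\mathcal P_m(\D)$. Zero is not a Dirichlet eigenvalue of $-\Delta+q_j$ in $\Omega$.
\end{assumption}

The subdomains need not be connected. The chain and interior ball conditions of \cite{BHQ} are not required.

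\subsection{Statement of the main result}

\begin{theorem}\label{main}
Under Assumptions \ref{A1}--\ref{A3},
\begin{equation}\label{stab}
\|q_1-q_2\|_{L^\infty(\Omega)}\le\exp(Ch^{-a})\,\|\Lambda^{(\Sigma)}_{q_1}-\Lambda^{(\Sigma)}_{q_2}\|_* ,
\end{equation}
where $C=C(n,\Omega,\Sigma,\kappa,m,B)$ and
\begin{itemize}
\item[(a)] $a=1$ if $\partial\Omega$ is $C^1$ in a neighborhood of $\Gamma$, in particular if $\Sigma=\partial\Omega$;
\item[(b)] $a=1$ if $\Omega$ is a rectangular box and the $D_j$ are boxes parallel to it with all sides at least $h$;
\item[(c)] $a=a(\Omega,\Sigma)<\infty$ in general.
\end{itemize}
\end{theorem}

The exponent $a=1$ is optimal by Corollary~\ref{sharp}.

\begin{remark}
Put $f=q_1-q_2$ and $\varepsilon=\|\Lambda^{(\Sigma)}_{q_1}-\Lambda^{(\Sigma)}_{q_2}\|_*$. If $(-\Delta+q_j)u_j=0$ in $\Omega$ and the traces lie in $H^{1/2}_{co}(\Sigma)$, Alessandrini's identity gives
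\begin{equation}\label{aless}
\Big|\int_\Omega fu_1u_2\dd x\Big|=\big|\langle(\Lambda^{(\Sigma)}_{q_1}-\Lambda^{(\Sigma)}_{q_2})u_1,u_2\rangle\big|\le C\varepsilon\|u_1\|_{H^1(\Omega)}\|u_2\|_{H^1(\Omega)} .
\end{equation}
The data enter the proof only through \eqref{aless}. Thus the constant in \eqref{stab} does not depend on the distance of $0$ from the Dirichlet spectra. It is not explicit, since we use compactness arguments.
\end{remark}

\section{Preliminary results}\label{s3}

From now on $c,C$ denote positive constants depending only on $n,\Omega,\Sigma,\kappa,m,B$. The hypotheses persist when $h$ is decreased, so we may assume that $h$ is below any such constant. We use a large parameter $K$. In cases (a) and (b) it will be fixed independently of $h$, and in case (c) we take $K=1/h$. All statements below are for $h$ small and $K$ large, with constants independent of both.

We first enlarge the domain. For a domain $\Omega_0$, let $d$ be the signed distance to $\partial\Omega_0$, positive inside. Let $d_s=d*\eta_s$, where $\eta_s$ is a standard mollifier supported in $B_s$. Then $|d_s-d|\le s$ and $|\nabla^kd_s|\le C_ks^{1-k}$ for $k\ge1$.

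\begin{lemma}\label{geom}
There are a bounded Lipschitz domain $\Omega_0\supset\Omega$, which coincides with $\Omega$ near $\Gamma$, and concentric balls $\omega\Subset\omega'\Subset\Omega_0\setminus\overline\Omega$, with the following properties.

In cases (a) and (b) there are $\psi\in C^\infty(\R^n)$ and $c_0>0$, independent of $h$ and $\D$, such that
\begin{itemize}
\item[(i)] $\nabla\psi\neq0$ on $\overline\Omega_0\setminus\omega$, and $\nabla\psi\cdot\nabla d\ge c$ a.e.\ near $\partial\Omega_0$;
\item[(ii)] if $x\in D_j$ and $d(x)\le2c_0h$, then $D_j\cap B_h(x)$ contains a ball of radius $c_0h$ on which $\psi\ge\psi(x)+c_0h$.
\end{itemize}

In case (c) there is $\delta\in C^\infty(\Omega_0)$, depending only on $\Omega$ and $\Sigma$, such that $cd\le\delta\le Cd$, $|\nabla^k\delta|\le C_kd^{1-k}$, and $|\nabla\delta|\ge c$ on $\Omega_0\setminus\omega$.
\end{lemma}

\begin{proof}
It suffices to obtain the lower bounds for the gradients near $\partial\Omega_0$. Indeed, a small perturbation on a compact subset of $\Omega_0$ then makes the critical set finite. A diffeomorphism equal to the identity near $\partial\Omega_0$ moves this set into $\omega$, as in \cite[Lemma 1.1]{FI}. For small $h$ this does not affect (ii).

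(a) Gluing the local graph functions, write $\Omega=\{\varrho>0\}$ near $\partial\Omega$. Here $\varrho$ is Lipschitz, is $C^1$ near $\Gamma$, and satisfies $X\cdot\nabla\varrho\ge c$ for a smooth vector field $X$. Take a cutoff $\chi$ which equals $1$ near $\Gamma$, is supported where $\varrho$ is $C^1$, and vanishes at some point of $\Sigma$. For small $s$, the function $\chi\varrho+(1-\chi)(\varrho*\eta_s+Cs)\ge\varrho$ is $C^1$ and increases strictly along $X$. It defines a $C^1$ domain $\Omega_0$.

Almost everywhere, $\nabla d$ is the interior normal at the nearest point of $\partial\Omega_0$. Hence for a small fixed $s_0$ the function $\psi=d_{s_0}$ satisfies $|\nabla\psi-\nabla d|\le\kappa/4$ near $\partial\Omega_0$, which gives (i). Let $x\in D_j$ with $d(x)\le\kappa h/4$, and choose $B_{\kappa h}(y)\subset D_j\cap B_h(x)$. On $B_{\kappa h/4}(y)$ we have $d\ge3\kappa h/4$, and so $\psi-\psi(x)\ge\kappa h/4$. This gives (ii).

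(b) Push a disc in $\Sigma$, lying in one face, slightly outwards. We may do this so that $\Omega_0$ remains star-shaped with respect to a ball about the center $x_c$ of the box. Then $\psi=-|x-x_c|^2$ satisfies $\nabla\psi\cdot\nabla d\ge c$ near $\partial\Omega_0$. A point $x$ as in (ii) is within $2c_0h$ of a face of $\Omega$. Move it perpendicularly to distance $h/2$ from that face. It stays in $D_j$, and $\psi$ increases by at least $ch$. Within distance $Cc_0h$ of the new point, $D_j$ contains a ball of radius $c_0h$. This gives (ii) for small $c_0$.

(c) Obtain $\Omega_0$ by pushing the boundary outwards in one chart inside $\Sigma$. Let $d_*$ be the regularized distance \cite[Chapter VI, Theorem 2]{St}: it is smooth in $\Omega_0$, comparable to $d$, and $|\nabla^kd_*|\le C_kd^{1-k}$. For a small fixed $s$ put
\[
\delta(x)=\int d\big(x-sd_*(x)y\big)\,\eta_1(y)\dd y .
\]
This is comparable to $d$, and the derivative bounds follow by changing variables and differentiating the kernel. In each boundary chart $\partial_nd\ge c$ a.e.\ near the boundary, so $\partial_n\delta\ge c-Cs>0$ there.
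\end{proof}

We extend $q_1,q_2,f$ by zero. We shall use that any $x,y\in\Omega_0$ are joined in $\Omega_0$ by a path of length at most $C|x-y|$.

In cases (a) and (b) put $A=1$ and $O=\Omega_0$. In case (c), $A$ is a large constant chosen in Proposition~\ref{weight}, and $O=\{\delta>\gamma h\}$ with a small constant $\gamma$ chosen in Lemma~\ref{data}. Constants may depend on $\gamma$ unless stated otherwise. On $\overline\Omega_0$ define
\[
\rho=h+d,\qquad\tau=Kh^{-A}\rho^{A-1},\qquad\ell=\tau\rho,\qquad
\sigma^{-2}=\begin{cases}\tau+\ell^{1/2}\rho^{-2}&\text{in cases (a), (b)},\\ \ell\rho^{-2}&\text{in case (c)}.\end{cases}
\]
Our solutions will have wavelength about $1/\tau$ and width about $\sigma$. Directly from the definitions,
\begin{equation}\label{scales}
\tau\ge K/h,\qquad\ell\ge K,\qquad\ell^{1/2}\le\rho^2/\sigma^2\le C\ell,\qquad\tau\sigma^2\le C .
\end{equation}
Since $\sigma$ is a function of $\rho$ with $|\mathrm d\sigma/\mathrm d\rho|\le C\sigma/\rho$, it follows that
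\begin{equation}\label{slow}
\tau\sigma\ge cK^{1/2},\qquad\sigma\le K^{-1/4}\rho,\qquad|\sigma(x)-\sigma(y)|\le CK^{-1/4}|x-y| .
\end{equation}

\begin{definition}
A real function $\Phi\in C^4(\Omega_0)$ is \emph{admissible} if $|\Phi|\le CKh^{-A}$ and $|\nabla\Phi|\le C\tau$ in $\Omega_0$, and the following hold for some $C^1$ vector field $b$, with $\e=\nabla\Phi/|\nabla\Phi|$.
\begin{itemize}
\item[(W1)] In $O\setminus\omega$: $|\nabla\Phi|\ge c\tau$, $|\nabla^k\Phi|\le C\sigma^{-2}\rho^{2-k}$ for $k=2,3,4$, and $|b|+\rho|\nabla b|\le C\sigma^{-2}$.
\item[(W2)] In $O\setminus\omega$, for all $v\in\R^n$,
\[
\nabla^2\Phi(v,v)-2(b\cdot v)(\e\cdot v)+(b\cdot\e)|v|^2\ge c\sigma^{-2}|v|^2 .
\]
\item[(W3)] Every compact subset of $O$ lies in a smooth open set $O'$, with $\overline{\omega'}\subset O'\subset O$ and $O'\Subset\Omega_0$, such that $\partial_\nu\Phi\le-c\tau$ on $\partial O'$.
\end{itemize}
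\end{definition}

Condition (W2) says that $\Phi$ becomes strictly convex after a local M\"obius transformation.

\begin{proposition}\label{weight}
There are an admissible $\Phi\ge0$ and constants $c_0,c_1,c_2>0$ with the following properties. The constants $A,c_0,c_1$ do not depend on $\gamma$.
\begin{itemize}
\item[(W4)] If $x\in D_j$ and $d(x)\le2c_0h$, then $D_j\cap B_h(x)$ contains a ball of radius $c_0h$ on which $\Phi\ge\Phi(x)+c_1K$.
\item[(W5)] Let $x_0\in\overline\Omega$ and $d(x_0)\ge c_0h$. Then $B^0=B_{c_2\rho(x_0)}(x_0)\subset O\setminus\overline{\omega'}$. There is $Z:\Omega_0\to\R^n$, equal to $|\nabla\Phi(x_0)|(x-x_0)$ on $B^0$, such that $\Phi_p=\Phi+p\cdot Z$ is admissible, with uniform constants, for all $p\in\R^n$ with $|p|\le c$. In case (c), also $\Phi_p\le\frac32\Phi$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a function $H(\varrho)$ with $H''\ge0$, and a unit vector $\e$ with $\e\cdot\nabla\varrho\ge c_*>0$. Put $b=\frac12c_*H''(\varrho)\nabla\varrho$. Completing the square gives
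\begin{equation}\label{alg}
\nabla^2[H(\varrho)](v,v)-2(b\cdot v)(\e\cdot v)+(b\cdot\e)|v|^2\ge\big(\tfrac14c_*^2H''-|H'|\,|\nabla^2\varrho|\big)|v|^2 .
\end{equation}
For fixed $\e$, such inequalities can be added.

\emph{Cases (a) and (b).} Here $\tau=K/h$ is constant. By Lemma~\ref{geom}(i) there is $s_1>0$ such that $\nabla\psi\cdot\nabla d_s\ge c$ whenever $0\le d\le4s$ and $s\le s_1$. With a large constant $M\ge6$, set
\[
\Phi=\tau e^{M\psi}+\theta,\qquad\theta=\int_h^{s_1}(\tau s)^{1/2}\Big(3-\frac{d_s}s\Big)_+^M\,\frac{\mathrm ds}s .
\]
In $\Omega_0$ we have $3-d_s/s\le4$. The integrand vanishes unless $d\le4s$, and then $s\ge\rho/5$. Therefore
\[
|\nabla^k\theta|\le C\ell^{1/2}\rho^{-k}\quad(1\le k\le4),\qquad\text{and so}\qquad|\nabla\theta|\le CK^{-1/2}\tau .
\]
This gives the bounds for $\Phi$ in (W1), and $\e=\nabla\psi/|\nabla\psi|+O(K^{-1/2})$ outside $\omega$. Hence there is $c_*>0$, independent of $M$, such that for large $K$ we have $\e\cdot\nabla\psi\ge c_*$, and $\e\cdot\nabla d_s\ge c_*$ whenever $d\le4s\le4s_1$.

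Apply \eqref{alg} to $\tau e^{M\psi}$ and to each integrand. In each case $|H'||\nabla^2\varrho|\le CH''/M$ with $C$ independent of $M$. Fix $M$ so that this is at most $c_*^2H''/8$. Let $b$ be the corresponding sum and integral of vector fields; it satisfies (W1) by the computation used for $\theta$. The first term contributes at least $c\tau|v|^2$ to (W2). If $2\rho\le s_1$, the range $\rho\le s\le2\rho$, where $3-d_s/s\ge1$, contributes at least $c\ell^{1/2}\rho^{-2}|v|^2$. If $2\rho>s_1$, then $\ell^{1/2}\rho^{-2}\le C\tau$. This proves (W2).

For (W3) take $O'=\{d_s>2s\}$ with $s$ small. On its boundary $s\le d\le3s$, and $\nabla d_s$ points inwards. Property (W4) follows from Lemma~\ref{geom}(ii), since $\theta$ varies by at most $CK^{1/2}$ over distance $h$. In (W5) take $Z=|\nabla\Phi(x_0)|(x-x_0)$ everywhere. Then the Hessian is unchanged and $\e$ changes by $O(|p|)$.

\emph{Case (c).} Take $\Phi=K(\delta/h)^A$. In \eqref{alg}, with $\varrho=\delta$, we have $|H'||\nabla^2\delta|\le CH''/(A-1)$. Fix $A=A(\Omega,\Sigma)$ large. Since $\delta$ and $\rho$ are comparable in $O$, (W1) and (W2) follow. Property (W3) holds with $O'=O$.

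Each $D_j\cap B_h(x)$ with $x\in D_j$ contains a ball of radius $\kappa h/2$ on which $d\ge\kappa h/2$. This gives (W4) for small $c_0$. We require $\gamma$ to be so small that $\{d\ge c_0h/2\}\subset O$. For (W5), multiply $|\nabla\Phi(x_0)|(x-x_0)$ by a cutoff equal to $1$ on $B^0$ and supported in the doubled ball. For small $c_2$ we get $|Z|\le C\Phi$ and $|\nabla^kZ|\le C\tau\rho^{1-k}=C\sigma^{-2}\rho^{2-k}$ for $1\le k\le4$, which suffices.
\end{proof}

In the next two propositions $x_0$ and $p$ are as in (W5), and $\|q\|_{L^\infty(\Omega_0)}\le B$. We write $\sigma_0=\sigma(x_0)$, $\ell_0=\ell(x_0)$ and $t_0=|\nabla\Phi(x_0)|$. On $B^0$, the functions $\sigma$ and $\tau$ are comparable to $\sigma_0$ and $t_0$. With a large constant $M_1$, let
\[
W(x)=\big(1+|x-x_0|^2/(M_1\sigma_0)^2\big)^{-nA/2}.
\]

\begin{proposition}\label{solve}
There is a linear map $F\mapsto r$ from $L^2(B^0)$ to $H^1_0(O)$ such that $(-\Delta+q)r=F$ in $O\setminus\overline{\omega'}$ and
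\[
\|e^{-\Phi_p}W^{-1}r\|\le C\frac{\sigma_0}{t_0}\|e^{-\Phi_p}W^{-1}F\|,\qquad\|r\|_{H^1(O)}\le e^{CKh^{-A}}\|F\| .
\]
\end{proposition}

\begin{proof}
In this proof we write $\Phi$ for $\Phi_p$. Let $O'$ be as in (W3). Let $w\in C^2(\overline{O'})$ be real and vanish on $\partial O'$ and near $\overline\omega$. We have $e^\Phi\Delta e^{-\Phi}=P_1+P_2$, with $P_1=\Delta+|\nabla\Phi|^2$ and $P_2=-2\nabla\Phi\cdot\nabla-\Delta\Phi$. Integration by parts gives
\[
2\int P_1w\,P_2w=4\int\big[\nabla^2\Phi(\nabla w,\nabla w)+\nabla^2\Phi(\nabla\Phi,\nabla\Phi)w^2\big]-\int(\Delta^2\Phi)w^2-2\int_{\partial O'}\partial_\nu\Phi\,|\partial_\nu w|^2 .
\]
The boundary contribution is nonnegative. Put $I^2=\int\sigma^{-2}(|\nabla w|^2+\tau^2w^2)$. By (W2), the integral of the square bracket is at least
\[
cI^2-\int(b\cdot\e)\big(|\nabla w|^2-|\nabla\Phi|^2w^2\big)+2\int(b\cdot\nabla w)(\e\cdot\nabla w).
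\]
We use the identities
\begin{gather*}
\int(b\cdot\e)\big(|\nabla w|^2-|\nabla\Phi|^2w^2\big)=-\int(b\cdot\e)\,wP_1w-\int w\,\nabla(b\cdot\e)\cdot\nabla w,\\
\e\cdot\nabla w=-\frac{P_2w+w\Delta\Phi}{2|\nabla\Phi|}.
\end{gather*}
By (W1) and \eqref{scales}, $|\nabla(b\cdot\e)|\le C\sigma^{-2}/\rho$. Recall that $\tau\rho\ge K$ and $\tau\sigma\ge cK^{1/2}$. Thus the terms containing $b$ or $\Delta^2\Phi$ are bounded by $CK^{-1/2}(I^2+\|P_1w\|^2+\|P_2w\|^2)$. For large $K$ we conclude that
\[
I\le C\|e^\Phi\Delta(e^{-\Phi}w)\| .
\]
This extends to complex $w$.

Apply this to $w=e^\Phi Wv$. By \eqref{slow},
\[
|\nabla\log W|+|\nabla^2\log W|^{1/2}\le\frac C{M_1\sigma_0+|x-x_0|}\le\frac{C(M_1^{-1}+K^{-1/4})}{\sigma(x)} .
\]
So the commutator with $W$ is absorbed once $M_1$ and $K$ are large. The potential is absorbed because $\tau/\sigma\ge c\tau^{3/2}\ge cK^{3/2}$. Hence
\[
\|\tau\sigma^{-1}e^\Phi Wv\|\le C\|e^\Phi W(-\Delta+q)v\|
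\]
for all $v\in C^2(\overline{O'})$ vanishing on $\partial O'$ and near $\overline\omega$.

The Riesz theorem now gives $\tilde r\in L^2(O'\setminus\overline\omega)$, depending linearly on $F$, which satisfies the first asserted bound and $\int\tilde r(-\Delta+q)v=\int Fv$ for all such $v$. Multiply $\tilde r$ by a fixed cutoff equal to $0$ near $\overline\omega$ and to $1$ outside $\omega'$. By elliptic regularity for very weak solutions of the Dirichlet problem, the product lies in $H^2\cap H^1_0(O')$. By Caccioppoli's inequality its $H^1$ norm is at most $C(\|\tilde r\|+\|F\|)\le e^{CKh^{-A}}\|F\|$, uniformly in $O'$. Extend it by zero, let $O'$ exhaust $O$, and take a limit of these linear maps in the weak operator topology.
\end{proof}

We next construct the special solutions. We use the variable $z=t_0(x-x_0)$ and keep the same names for functions of $x$ and of $z$. Put $R=t_0\sigma_0$ and $\Psi_p=\Phi_p-\Phi(x_0)$, and from now on let $\e=\nabla\Phi(x_0)/t_0$. By \eqref{scales},
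\begin{equation}\label{R}
c\ell_0\le R^2\le C\min(\ell_0^{3/2},t_0).
\end{equation}
Let $b_0=b(x_0)/(2t_0^2)$, so that $|b_0|\le CR^{-2}$, and define
\[
J(z)=(1-2b_0\cdot z+|b_0|^2|z|^2)^{-1},\qquad Y(z)=J(z)(z-|z|^2b_0).
\]
The map $Y$ is a translation conjugated by the inversion in the unit sphere. Hence $DY$ is $J$ times an orthogonal matrix, and $J^{(n-2)/2}\,U\circ Y$ is harmonic whenever $U$ is. Moreover,
\[
Y(z)=z+2(b_0\cdot z)z-|z|^2b_0+O(R^{-4}|z|^3)\qquad(|z|\le cR^2).
\]
By (W1), (W2) and Taylor's formula, for $|z|\le c\ell_0$,
\[
\Psi_p-(\e+p)\cdot Y\ge\big(c-C|p|-C|z|/\ell_0\big)|z|^2/R^2 .
\]
We can therefore fix $p_0,c_3>0$ such that
\begin{equation}\label{gauss}
\Psi_p-(\e+p)\cdot Y\ge c|z|^2/R^2\qquad\text{for }|p|\le p_0,\ |z|\le c_3\ell_0 .
\end{equation}
We take $c_3$ so small that this ball lies in $B^0$ and $|DY-I|\le\frac12$ on it. Let $\chi(z)$ be a standard cutoff supported in it and equal to $1$ for $|z|\le c_3\ell_0/2$. Let
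\[
S_p=\{\xi\in\R^n:\ \xi\cdot(\e+p)=0,\ |\xi|=|\e+p|\},
\]
with its invariant probability measure $\mathrm d\xi$. For $n=2$ this set has two points. For $\xi\in S_p$ put
\[
v_\xi=\chi J^{(n-2)/2}\exp\big((\e+p+\ii\xi)\cdot Y\big).
\]
This function is harmonic where $\chi=1$.

\begin{proposition}\label{special}
For $|p|\le p_0$ there are $u_\xi=v_\xi+r_\xi\in H^1_0(O)$, continuous in $\xi\in S_p$, which solve $(-\Delta_x+q)u_\xi=0$ in $O\setminus\overline{\omega'}$. Extended by zero, they satisfy
\begin{align}
&\int_{S_p}\Big|\int Fe^{-\Psi_p}r_\xi\dd z\Big|^2\dd\xi\le\frac C{KR^2}\int|F|^2\dd z\qquad\text{for all }F\in L^2,\label{bessel}\\
&e^{-2\Psi_p}\int_{S_p}\big(|u_\xi|^2+|v_\xi|^2\big)\dd\xi\le CR^2(1+|z|/R)^{-n-1}\qquad\text{a.e.\ in }\Omega,\label{point}\\
&\|u_\xi\|_{H^1(O,\mathrm dx)}\le e^{CKh^{-A}},\qquad\|e^{-\Psi_p}u_\xi\|_{L^2(O,\mathrm dx)}\le C.\label{crude}
\end{align}
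\end{proposition}

\begin{proof}
Let $r_\xi$ be given by Proposition~\ref{solve} with source $(\Delta_x-q)v_\xi$. In $L^2(\mathrm dz)$, which we use in this proof, that proposition reads
\begin{equation}\label{solvez}
\|e^{-\Psi_p}W^{-1}r_\xi\|\le CR\,\|e^{-\Psi_p}W^{-1}(\Delta_z-t_0^{-2}q)v_\xi\| .
\end{equation}
On the support of $\nabla\chi$ we have $|z|^2/R^2\ge c\ell_0^{1/2}$, by \eqref{R}. So \eqref{gauss} gives
\begin{equation}\label{cut}
|e^{-\Psi_p}v_\xi|\le Ce^{-c|z|^2/R^2},\qquad\|e^{-\Psi_p}W^{-1}\Delta_zv_\xi\|\le Ce^{-c\sqrt{\ell_0}} .
\end{equation}
It follows that $\|e^{-\Psi_p}u_\xi\|\le CR^{n/2}$. Together with the $H^1$ bound of Proposition~\ref{solve}, this proves \eqref{crude}.

For $\beta\in L^2(S_p)$ of norm one, put $v_\beta=\int\beta(\xi)v_\xi\dd\xi$, and define $r_\beta,u_\beta$ likewise. By \eqref{gauss} and the change of variables $y=Y(z)$,
\begin{align*}
\|e^{-\Psi_p}W^{-1}v_\beta\|^2&\le C\int e^{-c|y|^2/R^2}\Big|\int\beta(\xi)e^{\ii\xi\cdot y}\dd\xi\Big|^2\dd y\\
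&\le CR^n\iint e^{-cR^2|\xi-\xi'|^2}|\beta(\xi)||\beta(\xi')|\dd\xi\dd\xi'\le CR^2 .
\end{align*}
The last step is Schur's test on a sphere of dimension $n-2$. By linearity, \eqref{solvez} also holds with $\beta$ in place of $\xi$. Hence, by \eqref{cut} and \eqref{R},
\[
R\,\|e^{-\Psi_p}W^{-1}r_\beta\|\le C\big(R^3t_0^{-2}+R^2e^{-c\sqrt{\ell_0}}\big)\le CK^{-1/2}.
\]
Since $W\le1$, duality in $\beta$ gives \eqref{bessel}. We also obtain $\|e^{-\Psi_p}W^{-1}u_\beta\|\le CR$.

By Kato's inequality, the zero extension of $u_\beta$ satisfies $\Delta_x|u_\beta|\ge-B|u_\beta|$ outside $\overline{\omega'}$. For $x\in\Omega$, apply the local boundedness estimate for subsolutions on $B_{1/\tau(x)}(x)$. On the part of this ball in $\Omega_0$, both $\Psi_p$ and $\log W$ vary by at most $C$. Thus
\[
|e^{-\Psi_p}u_\beta(x)|^2\le C\big(\tau(x)/t_0\big)^nW(x)^2R^2\le CR^2(1+|z|/R)^{-n-1},
\]
because $\tau(x)/t_0\le C(1+|z|/R)^{A-1}$. Solutions are continuous in $O\setminus\overline{\omega'}$, so we may take the supremum over $\beta$. With \eqref{cut}, this proves \eqref{point}.
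\end{proof}

The last preliminary result says that an exponentially weighted piecewise polynomial on large subdomains is controlled by its low frequencies. Let $\Pi$ be convolution with a radial Schwartz function whose Fourier transform equals $1$ near the origin.

\begin{proposition}\label{low}
For every $\alpha>0$ there is $L=L(\alpha,n,m,\kappa,\Pi)\ge2$ with the following property. Let $\D'$ be an $(L,\kappa)$-regular family in $\R^n$, let $F\in\mathcal P_m(\D')$, and let $\e$ be a unit vector. Suppose that $G\in L^2(\R^n)$ satisfies
\[
G(y)=\beta(y)e^{2\e\cdot y}F(T(y))\quad\text{in }B_L,
\]
where $T$ is $C^1$ and $|\beta-1|+|T-\mathrm{id}|+|DT-I|\le1/L$ in $B_L$. Then
\begin{equation}\label{loweq}
\int_{B_1}|G|^2\dd y\le\int_{\R^n}\big(L|\Pi G|^2+\alpha|G|^2\big)\langle y\rangle^{-n-1}\dd y .
\end{equation}
\end{proposition}

\begin{proof}
After a rotation, $\e\cdot y=y_n$; write $y=(y',y_n)$. Suppose that for each integer $L=k\ge2$ there is a counterexample $G_k,F_k,T_k$. Normalize it so that $\int|G_k|^2\langle y\rangle^{-n-1}=1$. Then $\int_{B_1}|G_k|^2\ge\alpha$, and $\Pi G_k\to0$ in $L^2_{\rm loc}$. Along a subsequence, $G_k$ converges weakly in the weighted space to some $G$ with
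\begin{equation}\label{limit}
\int|G|^2\langle y\rangle^{-n-1}\dd y\le1,\qquad\Pi G=0 .
\end{equation}

We first identify $G$. Each subdomain of the $k$th family that meets $B_k$ contains a ball of radius $\kappa k$ inside $B_{2k}$. So there are at most $(2/\kappa)^n$ of them. Pass to a subsequence and discard those whose distance from the origin tends to infinity. The remaining ones, $D_{j,k}$, contain balls of radius $\kappa$ at bounded distance from the origin. The local $L^2$ bound for $G_k$ therefore bounds the corresponding polynomials $P_{j,k}$. We may assume that $P_{j,k}\to P_j$ and that $\chi_{D_{j,k}}\circ T_k\to\vartheta_j$ weak-$*$ on compact sets. Then
\[
G=e^{2y_n}F,\qquad F=\sum_jP_j\vartheta_j .
\]
Some $P_j$ is nonzero, since $\int_{B_1}|G_k|^2\ge\alpha$. No $\vartheta_j$ vanishes identically. Regularity and disjointness pass to the limit in the following form:
\begin{equation}\label{balls}
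\begin{gathered}
\text{for $x\in\supp\vartheta_j$ and any $r>0$, the ball $B_{2r}(x)$}\\
\text{contains a ball of radius $\kappa r/4$ on which $F=P_j$.}
\end{gathered}
\end{equation}

The $L^2$ norm of a nonzero polynomial over a ball of fixed radius is bounded below, uniformly in the center. Hence \eqref{limit} and \eqref{balls} with $r=1$ give
\begin{equation}\label{support}
e^{4y_n}\le C\langle y\rangle^{n+1}\quad\text{on }\supp F .
\end{equation}
Here and in the rest of this proof, constants may depend on $F$.

Let $\phi\in\mathcal S(\R^{n-1})$ have Fourier transform supported in a sufficiently small ball about $0$, and put $H(t)=\int F(y',t)\phi(y')\dd y'$. This function has polynomial growth. By \eqref{support} it decays faster than every exponential as $t\to+\infty$. So the Fourier transform of $e^{2t}H(t)$ is analytic in a strip. It vanishes near $0$ because $\Pi G=0$. Therefore $H=0$.

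Let $k_0$ be the largest degree of the nonzero $P_j$, and put $F_s(y)=s^{-k_0}F(sy)$. Then $|F_s|\le C\langle y\rangle^{k_0}$ for $s\ge1$. If $\phi\in\mathcal S(\R^{n-1})$ has any compact Fourier support, the previous paragraph shows that $\int F_s(y',\cdot)\phi(y')\dd y'=0$ for large $s$. By density, $F_s\to0$ in $\mathcal S'(\R^n)$ as $s\to\infty$.

On the other hand, take $j$ with $\deg P_j=k_0$. By \eqref{balls} with $r=s$, for large $s$ we have $F_s=s^{-k_0}P_j(s\,\cdot)$ on a ball of radius $\kappa/4$ inside $B_3$. Along a subsequence, $F_s$ converges on a fixed ball to the leading homogeneous part of $P_j$, which is nonzero. This is a contradiction.
\end{proof}

\section{Proof of the main result}\label{s4}

Let $\Phi$ be given by Proposition~\ref{weight}. Put $g=fe^{2\Phi}$, extended by zero outside $\Omega$, and
\[
\mu(x)^2=\sigma(x)^{-n}\int_{B_{\sigma(x)}(x)}|g|^2,\qquad E=\sup_{x\in\overline\Omega}\mu(x)<\infty .
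\]

\begin{lemma}\label{means}
For $x\in\bigcup_jD_j$ and $x_0\in\overline\Omega$,
\begin{align}
&|g(x)|\le Ce^{-2c_1K}E\qquad\text{if }d(x)\le2c_0h,\label{layer}\\
&|g(x)|\le C(Kh^{-A})^nE,\label{sup}\\
&\int|g(y)|^2\Big(1+\frac{|y-x_0|}{\sigma(x_0)}\Big)^{-n-1}\dd y\le C\sigma(x_0)^nE^2 .\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in D_j$ with $d(x)\le2c_0h$. By equivalence of norms on polynomials of degree at most $m$, the ball in (W4) contains a ball $B_{ch}(y)$ on which $|f|\ge c|f(x)|$. By \eqref{slow}, $\sigma(y)\le CK^{-1/4}h\le ch$. Thus $E\ge\mu(y)\ge ce^{2c_1K}|g(x)|$, which is \eqref{layer}.

If $d(x)>2c_0h$, take $r=1/\tau(x)\le\min(h,\sigma(x))$. The set $D_j\cap B_r(x)$ contains a ball of radius $\kappa r$, and $\Phi$ varies by at most $C$ on $B_r(x)$. So $|g(x)|\le C(\tau\sigma)^{n/2}\mu(x)$. Together with \eqref{layer}, this gives \eqref{sup}.

For \eqref{tail}, cover $\overline\Omega$ by balls $B_{\sigma(x_i)}(x_i)$, $x_i\in\overline\Omega$, such that the balls with one fifth of the radii are disjoint. By \eqref{slow}, the weight in \eqref{tail} is comparable to a constant on each ball. The integral is therefore at most $CE^2$ times the integral of the weight over $\R^n$.
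\end{proof}

\begin{lemma}\label{data}
Let $x_0\in\overline\Omega$ with $d(x_0)\ge c_0h$. Let $u_1$ and $u_2$ be solutions from Proposition~\ref{special} for $(q_1,p)$ and $(q_2,-p)$ respectively. Then
\[
e^{2\Phi(x_0)}\Big|\int fu_1u_2\dd z\Big|\le e^{CKh^{-A}}\varepsilon+K^{-1/2}E .
\]
\end{lemma}

\begin{proof}
The trace on $\partial\Omega$ of a function in $H^1_0(\Omega_0)$ belongs to $H^{1/2}_{co}(\Sigma)$. So in cases (a) and (b) the lemma follows from \eqref{aless} and \eqref{crude}.

In case (c), where $K=1/h$, we must correct the solutions across $\partial O$. First,
\begin{equation}\label{threehalves}
\|fe^{3\Phi/2}\|_{L^\infty}\le h^{-C}e^{-c_4K}E,
\end{equation}
with $c_4>0$ independent of $\gamma$. Where $d\le2c_0h$, this follows from \eqref{layer}. Elsewhere it follows from \eqref{sup} and $\Phi=K(\delta/h)^A\ge cK$. We fix $\gamma$ so small that $8(3\gamma)^A\le c_4$.

Uniformly for $\|q\|_{L^\infty}\le B$, we have
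\[
\|v\|_{H^1}\le C\big(\|(-\Delta+q)v\|_{H^{-1}(\Omega_0)}+\|v\|_{L^2(\omega)}\big),\qquad v\in H^1_0(\Omega_0).
\]
Otherwise, Rellich's theorem and weak-$*$ compactness of the potentials would produce a nonzero solution vanishing in $\omega$, contrary to unique continuation. By duality, for each $F\in H^{-1}(\Omega_0)$ there is $w\in H^1_0(\Omega_0)$ with $(-\Delta+q)w=F$ outside $\overline\omega$ and $\|w\|_{H^1}\le C\|F\|_{H^{-1}}$.

Put $U_j=e^{\Phi(x_0)}u_j$. By \eqref{crude} and (W5), $\|e^{-3\Phi/2}U_j\|_{L^2(\mathrm dx)}\le C$. The distribution $(-\Delta+q_j)U_j$ is supported in $\partial O\cup\overline{\omega'}$. Let $F_j$ be its product with a cutoff equal to $1$ for $\delta\le\frac32\gamma h$ and to $0$ for $\delta\ge2\gamma h$. By Caccioppoli's inequality, the corresponding $w_j$ satisfies
\[
\|w_j\|_{H^1}\le C\|F_j\|_{H^{-1}}\le Ch^{-2}\|U_j\|_{L^2(\{\delta<3\gamma h\})}\le Ch^{-2}e^{2K(3\gamma)^A}.
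\]
Now \eqref{aless} applies to $U_1-w_1$ and $U_2-w_2$. By \eqref{threehalves}, the remaining terms satisfy
\[
\Big|\int f(w_1U_2+U_1w_2-w_1w_2)\dd x\Big|\le h^{-C}e^{-c_4K/2}E .
\]
Since $K=1/h$ and $\mathrm dz=t_0^n\,\mathrm dx$ with $t_0\le h^{-C}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that
\begin{equation}\label{goal}
\mu(x_0)^2\le\tfrac12E^2+e^{CKh^{-A}}\varepsilon^2\qquad\text{for all }x_0\in\overline\Omega .
\end{equation}
If $d(x_0)<c_0h$, then $\sigma(x_0)\le c_0h$ by \eqref{slow}, and \eqref{goal} follows from \eqref{layer}. So let $d(x_0)\ge c_0h$, and use the notation of Proposition~\ref{special}. Define $G$ by
\[
G(Y(z))=e^{2\Phi(x_0)}\,f\chi^2J^{-2}e^{2\e\cdot Y(z)}\qquad(|z|\le c_3\ell_0),
\]
and $G=0$ elsewhere. By \eqref{gauss}, $|G\circ Y|\le C|g|e^{-c|z|^2/R^2}$. For $|z|\le R$ we have $\chi=1$ and $|\Psi_0-\e\cdot Y|\le C$. Using \eqref{tail}, we obtain
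\begin{equation}\label{Gnorm}
\|G\|^2\le CR^nE^2,\qquad R^n\mu(x_0)^2\le C\int_{B_{2R}}|G|^2\dd y .
\end{equation}

We first estimate the low frequencies of $G$. Let $u_\xi=v_\xi+r_\xi$, $\xi\in S_p$, be the solutions for $q_1$. Let $u'_{\xi'}=v'_{\xi'}+r'_{\xi'}$, $\xi'\in S_{-p}$, be those for $q_2$. Put $\widehat G(\zeta)=\int Ge^{\ii\zeta\cdot y}\dd y$. Since $\mathrm dy=J^n\mathrm dz$ and $\Psi_p+\Psi_{-p}=2\Phi-2\Phi(x_0)$,
\begin{align*}
\widehat G(\xi+\xi')&=e^{2\Phi(x_0)}\int fv_\xi v'_{\xi'}\dd z\\
&=e^{2\Phi(x_0)}\int fu_\xi u'_{\xi'}\dd z-\int ge^{-\Psi_p-\Psi_{-p}}\big(r_\xi u'_{\xi'}+v_\xi r'_{\xi'}\big)\dd z .
\end{align*}
Lemma~\ref{data} bounds the first term. For the term with $r_\xi u'_{\xi'}$, apply \eqref{bessel} in $\xi$ with $F=ge^{-\Psi_{-p}}u'_{\xi'}$, and then \eqref{point} in $\xi'$. By \eqref{tail}, its mean square over $(\xi,\xi')$ is at most
\[
\frac CK\int|g|^2(1+|z|/R)^{-n-1}\dd z\le\frac CKR^nE^2 .
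\]
The term with $v_\xi r'_{\xi'}$ is treated in the same way. Thus, for each $|p|\le p_0$,
\begin{equation}\label{avg}
\int_{S_p}\int_{S_{-p}}|\widehat G(\xi+\xi')|^2\dd\xi'\dd\xi\le e^{CKh^{-A}}\varepsilon^2+CK^{-1}R^nE^2 .
\end{equation}

Consider the map $(p,\xi,\xi')\mapsto\xi+\xi'$ on the manifold $\{|p|<p_0,\ \xi\in S_p,\ \xi'\in S_{-p}\}$. At a point $(0,\xi_0,-\xi_0)$, the tangent vectors $(\dot p,\dot\xi,\dot\xi')$ are characterized by
\[
\dot\xi\cdot\e=\dot\xi'\cdot\e=-\xi_0\cdot\dot p,\qquad\dot\xi\cdot\xi_0=\dot\xi'\cdot\xi_0=\e\cdot\dot p .
\]
So $\dot\xi+\dot\xi'$ is arbitrary, and the map is a submersion there. The image of the measure $\mathrm d\xi'\,\mathrm d\xi\,\mathrm dp$ therefore dominates a multiple of Lebesgue measure on a ball about $0$. The ball and the multiple depend only on $n$ and $p_0$. Fix $\Pi$ with Fourier support in this ball. Integrating \eqref{avg} in $p$ gives
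\begin{equation}\label{PiG}
\|\Pi G\|^2\le e^{CKh^{-A}}\varepsilon^2+CK^{-1}R^nE^2 .
\end{equation}

Next let $\alpha>0$, and take $L$ from Proposition~\ref{low}. For $|y_0|\le2R+1$ write
\[
Y^{-1}(y_0+y)=z_0+S\,T(y),\qquad z_0=Y^{-1}(y_0),\quad S=DY^{-1}(y_0).
\]
Here $S$ is a similarity with ratio in $[\frac12,2]$. So $f(z_0+S\,\cdot)$ is piecewise polynomial on a $(t_0h/2,\kappa)$-regular family, and $t_0h\ge cK$. For large $K$, \eqref{R} shows that $\chi=1$ at all points $Y^{-1}(y_0+y)$ with $|y|<L$. At these points $|\nabla J|+|\nabla^2Y|\le CR^{-2}\le C/K$. Hence $G(y_0+\cdot)$ satisfies the hypotheses of Proposition~\ref{low} when $K$ is large in terms of $L$. Integrating \eqref{loweq} over $y_0\in B_{2R+1}$, we get
\[
\int_{B_{2R}}|G|^2\dd y\le C\big(L\|\Pi G\|^2+\alpha\|G\|^2\big).
\]
With \eqref{Gnorm} and \eqref{PiG}, this becomes
\[
\mu(x_0)^2\le C(\alpha+L/K)E^2+Le^{CKh^{-A}}\varepsilon^2 ,
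\]
where $C$ does not depend on $\alpha$. Choosing first $\alpha$ small and then $K$ large proves \eqref{goal}.

Taking the supremum in \eqref{goal} gives $E\le e^{CKh^{-A}}\varepsilon$. Since $\Phi\ge0$, \eqref{sup} yields
\[
\|f\|_{L^\infty(\Omega)}\le e^{CKh^{-A}}\varepsilon .
\]
In cases (a) and (b), $A=1$ and $K$ is a constant. In case (c), $K=1/h$ and we obtain $a=A+1$.
\end{proof}

\section{Exact exponential growth of the stability constant}\label{s5}

We now show that the exponent in cases (a) and (b) cannot be improved. As in \cite{Man,Ron,BHQ}, the argument counts parameters. We count products of solutions rather than matrix entries of the Dirichlet-to-Neumann map, and this replaces $2n-1$ by $n$.

\begin{proposition}\label{lower}
Let $Q\subset\Omega$ be compact, and let $V$ be an $N$-dimensional space of real bounded functions supported in $Q$. There is $f\in V$ with $\|f\|_{L^\infty}=1$ and
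\[
\limsup_{t\to0^+}t^{-1}\|\Lambda^{(\partial\Omega)}_{tf}-\Lambda^{(\partial\Omega)}_0\|_*\le Ce^{-cN^{1/n}},
\]
where $c$ and $C$ depend only on $\Omega$ and $Q$.
\end{proposition}

\begin{proof}
By the interior derivative estimates for harmonic functions, there is $r>0$ with the following property. Let $u,v$ be harmonic in $\Omega$ and let $x\in Q$. Then on $B_r(x)$ the product $uv$ differs from its Taylor polynomial at $x$ of degree less than $k$ by at most $C2^{-k}\|u\|\|v\|$.

Split $Q$ into measurable sets $Q_1,\dots,Q_{N_0}$, each contained in such a ball. Let $k\ge0$ be the largest integer with $N_0k^n<N$. The conditions $\int_{Q_i}fP=0$, for all $i$ and all real polynomials $P$ of degree less than $k$, amount to at most $N_0k^n$ linear equations. So they have a solution $f\in V$ with $\|f\|_{L^\infty}=1$. For this $f$,
\[
\Big|\int_\Omega fuv\dd x\Big|\le C2^{-k}\|u\|\|v\|,\qquad k\ge(N/N_0)^{1/n}-1 .
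\]
Let $u,v$ be the harmonic extensions of $\varphi,\varphi'$. Then $\langle(\Lambda^{(\partial\Omega)}_{tf}-\Lambda^{(\partial\Omega)}_0)\varphi,\varphi'\rangle=t\int fu_tv$, where $u_t$ solves \eqref{direct} with $q=tf$. For small $t$ we have $\|u_t-u\|\le Ct\|\varphi\|_{H^{1/2}}$, and the claim follows.
\end{proof}

Let $C(\D)$ be the smallest constant such that
\[
\|q_1-q_2\|_{L^\infty(\Omega)}\le C(\D)\,\|\Lambda^{(\Sigma)}_{q_1}-\Lambda^{(\Sigma)}_{q_2}\|_*
\]
for all $q_1,q_2\in\mathcal P_m(\D)$ satisfying Assumption~\ref{A3}. Here $B>0$ and $m\ge0$ are fixed.

\begin{corollary}\label{sharp}
Let Assumptions \ref{A1} and \ref{A2} hold. Suppose that $D_1,\dots,D_N$ cover $\Omega$ up to a null set and have diameters at most $h/\kappa$. In cases (a) and (b) of Theorem~\ref{main},
\[
c\exp\big(cN^{1/n}\big)\le C(\D)\le\exp\big(CN^{1/n}\big).
\]
In case (c) the same lower bound holds, and $C(\D)\le\exp(CN^{a/n})$.
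\end{corollary}

\begin{proof}
Each $D_j$ has volume comparable to $h^n$, so $N$ is comparable to $h^{-n}$. The upper bounds follow from Theorem~\ref{main}. For small $h$, at least $cN$ subdomains lie in a fixed closed ball $Q\subset\Omega$. Apply Proposition~\ref{lower} to the span of their characteristic functions, noting that restriction to $\Sigma$ does not increase the norm of the data. For the remaining values of $h$, the number $N$ is bounded. Then it suffices that $C(\D)\ge c$, which follows from $\|\Lambda^{(\Sigma)}_{tf}-\Lambda^{(\Sigma)}_0\|_*\le Ct\|f\|_{L^\infty}$ for small $t$.
\end{proof}

\end{document}
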